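\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Consumer Theory with Infinite-Dimensional Heterogeneity\\ and Two Observations per Consumer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We ask how many observations per consumer are needed to recover the distribution of preferences when heterogeneity has an unknown form and an unknown, possibly infinite, dimension. Two are generically enough. For any compact space of types, any number of goods, and a Baire-generic assignment of smooth or analytic preferences to types, the joint distributions of demand at pairs of budgets identify the distribution of entire demand functions against every alternative population. We give explicit conditions for the same conclusion in the stochastic absolute risk aversion (SARA) model, with tastes on a finite or infinite grid. We also show that a model that is identified from $m$ dates when it is known is identified from $2m+1$ dates when it is unknown, and from $2m+2$ dates when tastes are subject to transitory shocks. Neither number can be reduced.
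\end{abstract}

\noindent\textbf{Keywords:} Consumer Theory, Scanner Data, Short Panel, Infinite-Dimensional Heterogeneity, Non-Parametric Identification.

\section{Introduction}

Scanner data follow a very large number of households over a small number of dates. Dobronyi and Gouri\'eroux (2020), for example, observe 28,036 households over four months. They propose demand models in which consumers are rational and heterogeneity is non-separable and infinite-dimensional. To identify these models, they need either a long panel, or large segments of consumers with identical preferences. Some assumption of this type has seemed unavoidable: one observation per consumer identifies neither the distribution of preferences nor average welfare (Hausman and Newey, 2016), and four observations say little about the demand function of any one household. This paper shows that the distribution of preferences can nevertheless be point identified from two observations per consumer. Its results compare with the existing literature as follows:
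\begin{enumerate}[(i)]
\item Two dates are \emph{generically sufficient}, whatever the dimension of heterogeneity (Proposition \ref{p:generic}, the main result). The analyst knows neither the space of types nor the way in which types enter demand. Earlier point identification results take heterogeneity to be scalar or invertible (Matzkin, 2003; Beckert and Blundell, 2008), to be discrete (Fox and Gandhi, 2016), or to consist of random coefficients in a known functional form (Fox et al., 2012; Masten, 2018). With unrestricted heterogeneity, short panels are known to identify certain average derivatives (Hoderlein and White, 2012; Kono, 2025), and recent work on welfare uses local approximations (Gauthier et al., 2023), or bounds and a growing number of dates (Chernozhukov et al., 2026).

\item The conclusion holds under \emph{explicit conditions} in the SARA model of Dobronyi and Gouri\'eroux (2020) (Proposition \ref{p:sara}). Tastes lie on a common grid, which can be infinite and need not be known. Almost every grid with a lowest point qualifies, and so does the grid in their application. Homogeneous segments, independent tastes, and Dirichlet weights are not needed.

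\item With linear random coefficients, the length of the panel is governed by \emph{algebraic relations}, not by dimension. We obtain the exact number of dates (Proposition \ref{p:linear}). It can be far below the number of coefficients, which is the usual requirement in panels (Chamberlain, 1992; Arellano and Bonhomme, 2012). These authors allow regressors to be correlated with tastes, while budgets are exogenous here.

\item \emph{Not knowing the model} costs at most $m+1$ additional dates when the known model needs $m$, or $m+2$ with transitory shocks (Section \ref{s:unknown}). In particular, a model that is identified from a cross-section is identified without any functional form from three or four dates. For finite mixtures, results of this kind are due to Vandermeulen and Scott (2019). For continuous latent variables, Hu and Schennach (2008) use three measurements, but compare only models that satisfy their injectivity conditions. Here, the alternatives are unrestricted.
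\end{enumerate}

The argument has one main idea. Two dates reveal the covariance between any function of demand at one budget and any function of demand at another. Two populations that agree at two dates are, therefore, linked by a linear isometry. This isometry preserves products of functions of demand at the \emph{same} budget. We show that these products are typically rich enough to force it to preserve \emph{all} products, and the two populations must then coincide. The fact that completeness of a known model is generic has been noted by Chen et al. (2014) and Andrews (2017). It is only the first step here, because we must also exclude populations outside the model.

The paper is organized as follows: Section \ref{s:panel} describes the observations and the isometry. Section \ref{s:generic} considers an arbitrary space of types, and Section \ref{s:sara} considers the SARA model. Section \ref{s:issues} shows when identification fails. Section \ref{s:unknown} treats unknown models and transitory shocks. Section \ref{s:conclusion} concludes.

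\section{Individual Heterogeneity and Panel Data}
\label{s:panel}

This section defines identification, and then reduces it to a property of a linear map.

\subsection{Assumptions on Observations}

There are $L\geq2$ goods, and good $L$ is the num\'eraire. A \emph{design} $z=(p,y)$ consists of the positive prices $p$ of the other goods and a positive expenditure $y$. Let $\Z$ be a set of designs. A \emph{demand function} is a continuous map from $\Z$ to $\R_+^L$ that satisfies the budget constraint with equality. A \emph{population} is a random demand function $X$. Its distribution is denoted $F$.

\begin{assumption}[Observations]\label{a:obs}
\phantom{1}
\begin{enumerate}[(i)]
\item A consumer purchases $x_t=X(z_t)$ at dates $t=1,\dots,T$.
\item The designs $(z_1,\dots,z_T)$ are independent of $X$, and have full support in $\Z^T$.
\end{enumerate}
\end{assumption}

By continuity, the distribution of the data determines the distribution of:
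\begin{equation}\label{e:marg}
\big(X(z_1),\dots,X(z_T)\big),
\end{equation}
for all $z_1,\dots,z_T\in\Z$, distinct or not. Two populations are \emph{$T$-equivalent} if they agree on all of these distributions. We say that $F$ is \emph{identified from $T$ dates} if every $T$-equivalent population $\tilde X$ has distribution $F$.

The alternative $\tilde X$ is arbitrary. It need not be smooth or rational, or belong to the same model as $X$. When $F$ is identified, so is the distribution of every functional of demand on $\Z$. An example is the compensating variation for a price change whose compensated path remains in $\Z$.

\subsection{The Information in Two Dates}

A \emph{feature} is a random variable $\psi(X(z))$, where $z\in\Z$ and $\psi$ is bounded and Borel. Demand is bounded by the budget, so $X_j(z)$ and $X_j(z)^2$ are features. Let $\HH$ be the closed linear span of the features in $L^2$.

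Suppose that $\tilde X$ is 2-equivalent to $X$, and let $\tilde L^1$ and $\tilde L^2$ denote the spaces of integrable and square-integrable variables on its probability space. The inner product of two features involves only two designs, so it is the same in both populations. Consequently, the rule:
\begin{equation}
J\psi(X(z))=\psi(\tilde X(z)),
\end{equation}
extends to a linear isometry $J:\HH\to\tilde L^2$. Since $J1=1$, this map preserves expectations. When $f$, $g$, and $fg$ are bounded elements of $\HH$, define:
\begin{equation}\label{e:defect}
B(f,g)=J(fg)-Jf\cdot Jg.
\end{equation}
The map $B$ is symmetric and bilinear. By the Cauchy--Schwarz inequality:
\begin{equation}\label{e:bound}
\|B(f,g)\|_{\tilde L^1}\leq2\|f\|_\infty\|g\|_\infty.
\end{equation}
By construction, $B(f,g)=0$ when $f$ and $g$ are features at the same design.

\begin{lemma}\label{l:mult}
Let $\mathscr C$ be an algebra of bounded variables that contains the constants and is a dense subset of $\HH$. If $B$ vanishes on $\mathscr C\times\mathscr C$, then $\tilde X$ has distribution $F$.
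\end{lemma}
\begin{proof}
Take $f_1,\dots,f_n\in\mathscr C$. For each polynomial $q$, we have $q(Jf_1,\dots,Jf_n)=Jq(f_1,\dots,f_n)$. Thus, $(Jf_i)$ and $(f_i)$ have the same moments. Because $(f_i)$ is bounded, they have the same distribution. Since $J$ is an isometry, this equality of distributions extends to all $f_1,\dots,f_n\in\HH$ by approximation in $L^2$. Now, take the $f_i$ to be the components of demand at any finite collection of designs.
\end{proof}

\section{A Model with an Arbitrary Space of Types}
\label{s:generic}

This section first describes a general set of models of rational demand, then shows that a generic model is identified from two dates.

\subsection{The Set of Models}

Let $\Z$ be a compact box with non-empty interior, and fix a price vector $p^0$ in its projection. We describe a consumer by her money-metric indirect utility:
\begin{equation}
V(p,y)=y+b(p,y),\quad\text{where}\quad b(p^0,y)=0.
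\end{equation}
Her demand for good $j<L$ is $-V_{p_j}/V_y$, by Roy's identity.

Let $\mathscr B$ be a Banach or Fr\'echet space of such functions $b$. We require that $\mathscr B$ be continuously included in $C^2(\Z)$, and that the polynomials vanishing at $p=p^0$ form a dense subspace of $\mathscr B$. For instance, $\mathscr B$ can consist of $C^r$ functions, for any $2\leq r\leq\infty$. It can also consist of real functions that extend holomorphically to a polydisc around $\Z$, and continuously to its closure.

A consumer is \emph{regular} if, everywhere on $\Z$, we have $V_y>0$, demand is strictly positive, and the Slutsky matrix of the first $L-1$ goods is negative definite. These are the usual conditions for utility maximization; symmetry holds automatically (see Hurwicz and Uzawa, 1971). The regular consumers form an open set $\mathscr V\subset\mathscr B$. This set is non-empty because it contains polynomial approximations of Cobb--Douglas preferences.

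Let $\Theta$ be any compact metric space of types, such as $[0,1]^k$ or the Hilbert cube $[0,1]^{\mathbb N}$. A \emph{model} is a continuous map $\theta\mapsto b_\theta$ from $\Theta$ to $\mathscr V$. The set $\mathscr M$ of models is open in the complete space $C(\Theta,\mathscr B)$. By Baire's theorem, a countable intersection of open dense subsets of $\mathscr M$ is dense. A model and a distribution on $\Theta$ generate a population $X(\cdot;\theta)$.

\subsection{Identification}

Let $e_y\in C(\Theta)$ denote the demand for good 1 at $(p^0,y)$, as a function of the type. Since $V_y(p^0,y)=1$, this Engel curve is linear in the model:
\begin{equation}\label{e:engel}
e_y(\theta)=-\frac{\partial b_\theta}{\partial p_1}(p^0,y).
\end{equation}

\begin{proposition}\label{p:generic}
There is a countable intersection $\mathscr M_0$ of open dense subsets of $\mathscr M$ such that, for every model in $\mathscr M_0$:
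\begin{enumerate}[(i)]
\item The linear span of the functions $e_y$ is dense in $C(\Theta)$.
\item For every distribution on $\Theta$, the resulting $F$ is identified from two dates.
\end{enumerate}
\end{proposition}
\begin{proof}
Equip $C(\Theta)\otimes C(\Theta)$ with the projective norm: $\|\tau\|_\otimes$ is the infimum of $\sum_i\|g_i\|_\infty\|h_i\|_\infty$ over all finite decompositions $\tau=\sum_ig_i\otimes h_i$. For $f\in C(\Theta)$ and $\ve>0$, let $\mathscr O(f,\ve)$ be the set of models for which there exist finitely many expenditures $y_i$ and scalars $c_i$ such that:
\begin{equation}\label{e:tensor}
\Big\|\sum_ic_i\,e_{y_i}\otimes e_{y_i}-f\otimes f\Big\|_\otimes<\ve.
\end{equation}

\emph{Step 1: The set $\mathscr O(f,\ve)$ is open and dense.} It is open because each $e_y$ depends continuously on the model. To prove density, start from any model. Using a partition of unity on $\Theta$, approximate it by a model of the form $b_\theta=\sum_i\varphi_i(\theta)P_i$, where the sum is finite, the $\varphi_i$ are continuous, and the $P_i$ are polynomials in $\mathscr B$. Let $n$ bound their degrees. For small $\eta>0$, the map:
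\[
\theta\mapsto b_\theta-\eta f(\theta)(p_1-p_1^0)\,y^{n+1},
\]
is a nearby model. By \eqref{e:engel}, its Engel curve $e_y$ is a polynomial in $y$ with coefficients in $C(\Theta)$, and with leading term $\eta fy^{n+1}$. Therefore, $e_y\otimes e_y$ is a polynomial in $y$ with leading term $\eta^2(f\otimes f)y^{2n+2}$. A divided difference at $2n+3$ expenditures extracts this coefficient exactly, making the left side of \eqref{e:tensor} zero.

Let $\mathscr M_0$ be the intersection of the sets $\mathscr O(f,1/l)$, over all $l\geq1$ and all $f$ in a countable dense set of non-zero functions. Fix a model in $\mathscr M_0$.

\emph{Step 2: Proof of (i).} For $f$ in this countable set, choose $\theta_0$ with $f(\theta_0)\neq0$. Evaluating the first factor in \eqref{e:tensor} at $\theta_0$ yields:
\[
\Big\|\sum_ic_i\,e_{y_i}(\theta_0)\,e_{y_i}-f(\theta_0)f\Big\|_\infty<\ve.
\]
Since $\ve$ is arbitrarily small, $f$ is in the closed span of the $e_y$.

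\emph{Step 3: Proof of (ii).} Fix a distribution on $\Theta$ and a 2-equivalent population $\tilde X$. By (i), $C(\Theta)$ is a dense subset of $\HH$, so $B$ is defined on $C(\Theta)\times C(\Theta)$. We have $B(e_y,e_y)=0$ for all $y$, because this expression involves a single design. Now, apply $B$ to the tensor in \eqref{e:tensor}. By \eqref{e:bound}, we obtain $\|B(f,f)\|_{\tilde L^1}\leq2\ve$. Thus, $B(f,f)=0$ on a dense set, and then on $C(\Theta)$ by continuity. Because $B$ is symmetric, it vanishes identically. The result follows from Lemma \ref{l:mult}.
\end{proof}

By (i), distinct types have distinct demand functions, so the set of demand functions in the model is homeomorphic to $\Theta$. If $\Theta$ is the Hilbert cube with a product of uniform distributions, then heterogeneity is continuous and infinite-dimensional. Two dates still reveal both the set of preferences in the population and their distribution.

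One date is not enough. Suppose that $L=2$, and that $\Theta$ cannot be embedded in the real line. In any injective model, two types must then have demands for good 1 that cross; otherwise, $\theta\mapsto\int_\Z X_1(z;\theta)dz$ would be an embedding. An equal mixture of these types is 1-equivalent to an equal mixture of their pointwise maximum and minimum. This is the rearrangement used by Hoderlein and Stoye (2015) and Hausman and Newey (2016).

\section{A Model with Stochastic Risk Aversion}
\label{s:sara}

A generic result does not say whether a given model is identified. This section provides explicit conditions in the SARA model, with two goods.

\subsection{The Set of Utility Functions}

A SARA consumer maximizes $U(x;\pi)=-\E_\pi[\exp(-A'x)]$, where $\pi$ is a distribution of positive risk aversions $A=(A_1,A_2)$. If $\pi$ has compact support and is not concentrated on a ray, then $U$ is strictly concave, and demand is single-valued and continuous. The marginal rate of substitution is:
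\begin{equation}
R(x)=\frac{\E_\pi[A_1\exp(-A'x)]}{\E_\pi[A_2\exp(-A'x)]}.
\end{equation}
We let consumers place their own random weights on a common grid, which can be finite or countable.

\begin{assumption}[Tastes]\label{a:grid}
For some $\ve>0$, one of the following holds:
\begin{enumerate}[(a)]
\item \textbf{General tastes.} We have $\pi=\sum_{j\geq0}w_j\delta_{a_j}$, with $\ve\leq w_0<1$. The points $a_j$ lie in a compact subset of $(0,\infty)^2$. For $j\geq1$, $a_j$ is not proportional to $a_0$. The differences $a_j-a_0$, $j\geq1$, are non-negative vectors, have norms bounded away from zero, and are linearly independent over $\mathbb Q$.
\item \textbf{Independent tastes.} We have $\pi=\pi_1\otimes\pi_2$, where $\pi_i=\sum_{j\geq0}w_{ij}\delta_{\alpha_{ij}}$, with $\ve\leq w_{i0}<1$. The points $\alpha_{ij}$ are positive and bounded. For each $i$, the differences $\alpha_{ij}-\alpha_{i0}$, $j\geq1$, are positive, bounded away from zero, and linearly independent over $\mathbb Q$.
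\end{enumerate}
\end{assumption}

\begin{assumption}[Designs]\label{a:design}
The set $\Z$ contains $(p,px_1+x_2)$ for all $x$ in a non-empty open set $O\subset(0,\infty)^2$, and all $p$ in a compact interval $I\subset(0,\infty)$ that contains every value of $A_1/A_2$ on the grid.
\end{assumption}

Apart from the bounds on the weight of the lowest point, the joint distribution of the weights is unrestricted. Linear independence over $\mathbb Q$ holds almost surely when the other points are drawn independently from a density. It also holds in the application in Dobronyi and Gouri\'eroux (2020). They use independent tastes, with 500 points equally spaced on the log-scale from $e^{-10}$ to $e^{10}$. These points are distinct integer powers of the transcendental number $e^{1/499}$. Heterogeneity has dimension 998 on this grid.

In both cases, the marginal rate of substitution can be written as:
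\begin{equation}\label{e:rho}
R(x)=\rho(u(x)),\quad\text{where}\quad u_j(x)=v_j\exp(-\lambda_j'x).
\end{equation}
In case (a), we take $v_j=w_j/w_0$ and $\lambda_j=a_j-a_0$, for $j\geq1$, and:
\[
\rho(u)=\frac{a_{01}+\sum_ja_{j1}u_j}{a_{02}+\sum_ja_{j2}u_j}.
\]
In case (b), the index runs over pairs $(i,j)$ with $j\geq1$. We take $v_{ij}=w_{ij}/w_{i0}$, we let $\lambda_{ij}$ be $\alpha_{ij}-\alpha_{i0}$ times the $i^{th}$ unit vector, and we set $\rho=\rho_1/\rho_2$, where:
\[
\rho_i(u)=\frac{\alpha_{i0}+\sum_j\alpha_{ij}u_{ij}}{1+\sum_ju_{ij}}.
\]
We will only use the following properties. The random sequence $v$ is non-negative, with $\|v\|_1\leq2/\ve$. The $\lambda_j$ are non-negative, bounded, bounded away from zero, and linearly independent over $\mathbb Q$. The function $\rho$ is a rational function of finitely many bounded linear forms on $\ell^1$, and its denominator is bounded away from zero on the non-negative cone. Finally, $\partial_j\rho(0)\neq0$ for every $j$.

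\subsection{Identification}

The next proof lifts a generalized Dirichlet series to a function on a polydisc. This device is due to Bohr (see Hedenmalm et al., 1997).

\begin{proposition}\label{p:sara}
Under Assumptions \ref{a:obs} to \ref{a:design}:
\begin{enumerate}[(i)]
\item The distribution $F$ is identified from two dates.
\item The space $\HH$ contains every square-integrable function of the weights. Consequently, if the grid and the case in Assumption \ref{a:grid} are known, the distribution of the weights is determined by one date.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tilde X$ be 2-equivalent to $X$. Work with complex scalars, and let $P$ be the orthogonal projection on $\HH$. For a bounded function $g$ of the weights and $n\geq1$, define:
\[
\Lambda_n(g)=\Big(g^n-P(g^n),\;JP(g^{n+1})-JP(g)\cdot JP(g^n)\Big)\in L^2\times\tilde L^1.
\]
Each $\Lambda_n$ is a continuous polynomial map on $L^\infty$. Call $g$ \emph{admissible} if $\Lambda_n(g)=0$ for all $n$. Equivalently, $g^n\in\HH$ and $J(g^n)=(Jg)^n$ for all $n$. Admissibility is preserved by scalar multiplication and by bounded pointwise limits.

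\emph{Step 1: The variable $R(x)-\rho(0)$ is admissible for $x\in O$.} Since utility is strictly concave along each budget line:
\begin{equation}\label{e:event}
\{R(x)\leq p\}=\{X_1(p,px_1+x_2)\leq x_1\}.
\end{equation}
The indicator $E_p$ of this event is, therefore, a feature for each $p\in I$, and $JE_p$ is also an indicator. If $p\leq p'$, then:
\[
\E\big[JE_p\,(1-JE_{p'})\big]=\E\big[E_p(1-E_{p'})\big]=0.
\]
Thus, $JE_p\cdot JE_{p'}=JE_p=J(E_pE_{p'})$, and $B$ vanishes on the algebra spanned by the $E_p$. Because $R(x)\in I$, every continuous function of $R(x)$ is a uniform limit of elements of this algebra. The claim follows from \eqref{e:bound}.

\emph{Step 2: The same is true for all $x\in(0,\infty)^2$.} By \eqref{e:rho}, $x\mapsto R(x)$ is a real-analytic map into $L^\infty$. Hence, $x\mapsto\Lambda_n(R(x)-\rho(0))$ is real-analytic. It vanishes on $O$, so it vanishes everywhere.

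\emph{Step 3: The weights can be rescaled one by one.} Choose $r>0$ such that $\rho$ is holomorphic and bounded on the complex ball of radius $3r$ in $\ell^1$. Choose $x^*$ so large that $u^*=u(x^*)$ satisfies $\|u^*\|_1\leq r$ for every consumer. For a complex sequence $\zeta$ with $\sup_j|\zeta_j|\leq2$, define:
\[
g(\zeta)=\rho\big((\zeta_ju_j^*)_j\big)-\rho(0).
\]
Let $\zeta(s)=(\exp(-\lambda_j's))_j$, for $s\in\mathbb C^2$. The map $s\mapsto g(\zeta(s))$ is holomorphic, with values in $L^\infty$, on a connected neighbourhood of $\{\operatorname{Re}s\geq0\}$. For real $s\geq0$, it equals $R(x^*+s)-\rho(0)$. By Step 2 and analytic continuation, $g(\zeta(s))$ is admissible for all purely imaginary $s$.

No non-trivial integer combination of the $\lambda_j$ is zero. By Kronecker's theorem, these points $\zeta(s)$ are dense in the torus $\{|\zeta_j|=1,\ \forall j\}$ for the product topology. If $\zeta$ converges coordinatewise, then $g(\zeta)$ converges boundedly and pointwise, since $u^*\in\ell^1$. Thus, $g(\zeta)$ is admissible on the entire torus.

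Each $\Lambda_n(g(\zeta))$ is holomorphic in each coordinate. By the maximum principle, it still vanishes when finitely many coordinates are moved into the unit disc. Taking limits, $g(\zeta)$ is admissible whenever $\sup_j|\zeta_j|\leq1$.

\emph{Step 4: Conclusion.} Let $\eta$ have finitely many non-zero coordinates. As $t\to0$:
\[
\frac{g(t\eta)}{t}\to\sum_j\eta_j\,\partial_j\rho(0)\exp(-\lambda_j'x^*)\,v_j,
\]
uniformly over consumers. Because $\partial_j\rho(0)\neq0$, every finite linear combination of the $v_j$ is admissible. Expand the powers of such a combination and compare coefficients. For every multi-index $\beta$, we obtain:
\[
\prod_jv_j^{\beta_j}\in\HH\quad\text{and}\quad J\Big(\prod_jv_j^{\beta_j}\Big)=\prod_j(Jv_j)^{\beta_j}.
\]
The polynomials in the bounded variables $v_j$ are dense among the square-integrable functions of the weights. Lemma \ref{l:mult} gives (i), and the first statement in (ii) follows by taking $\tilde X=X$.

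Lastly, suppose that two distributions of weights are 1-equivalent. Their equal mixture satisfies Assumption \ref{a:grid}. The difference of their densities with respect to this mixture is bounded and orthogonal to $\HH$. It is, therefore, zero.
\end{proof}

Dirichlet weights do not satisfy a uniform lower bound on $w_0$. A third date removes this bound when the lowest point is also extreme in its ratio.

\begin{corollary}\label{c:three}
Suppose that $\Z$ contains all designs, and that the grid is as in Assumption \ref{a:grid}(a), with $\inf_{j\geq1}a_{j1}/a_{j2}>a_{01}/a_{02}$. For \emph{every} distribution of weights with $0<w_0<1$, the distribution $F$ is identified from three dates.
\end{corollary}
\begin{proof}
Let $\bar p$ be the midpoint of the two sides of this inequality, and consider the event $\Omega_n=\{R(n,n)\leq\bar p\}$. The rate $R(x)$ is an average of the ratios $a_{j1}/a_{j2}$, with weights proportional to $w_ja_{j2}\exp(-a_j'x)$. On $\Omega_n$, the point $a_0$ receives at least half of this weight. Since the grid is compact, this implies $w_0\geq\ve_n$ for a constant $\ve_n>0$. Moreover, $R(n,n)\to a_{01}/a_{02}$ for each consumer, so the probability of $\Omega_n$ tends to one.

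By \eqref{e:event}, $\Omega_n$ is an event about demand at a single design. If $\tilde X$ is 3-equivalent to $X$, the corresponding event for $\tilde X$ has the same probability, and the two conditional populations are 2-equivalent. They have the same distribution by Proposition \ref{p:sara}. Now, let $n\to\infty$.
\end{proof}

Corollary \ref{c:three} covers a Dirichlet process whose mean is a discrete distribution charging each point of such a grid. Discrete means arise in the hierarchical Dirichlet process of Teh et al. (2006), where all groups share the same atoms.

\section{Identification Issues}
\label{s:issues}

We now examine why some models require long panels. There are two goods throughout this section.

\subsection{Linear Random Coefficients}

Suppose that $X_1(z)=\theta'\phi(z)$, where $\phi$ consists of $k$ linearly independent continuous functions, and $\theta$ lies in a bounded open set $\Theta\subset\R^k$. Define the cone:
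\begin{equation}
S_T=\Big\{\sum_{t=1}^Ts_t\phi(z_t):s_t\in\R,\ z_t\in\Z\Big\}.
\end{equation}
The next result combines the isometry $J$ with the sharp Cram\'er--Wold argument of Cuesta-Albertos et al. (2007).

\begin{proposition}\label{p:linear}
Let $T\geq2$. Every distribution on $\Theta$ yields a population that is identified from $T$ dates if, and only if, no non-zero polynomial vanishes on $S_T$.
\end{proposition}
\begin{proof}
Suppose that there is no such polynomial, and let $\tilde X$ be $T$-equivalent to $X$. The vector $\theta$ is a linear function of demand at $k$ suitable designs. Hence, $\tilde\theta=J\theta$ is bounded, and $\tilde X_1(z)=JX_1(z)=\tilde\theta'\phi(z)$ almost surely, for each $z$. For every $n$, the polynomial $s\mapsto\E[(s'\theta)^n]-\E[(s'\tilde\theta)^n]$ vanishes on $S_T$, so it is zero. Thus, $\theta$ and $\tilde\theta$ have the same distribution.

Conversely, if a non-zero polynomial vanishes on the cone $S_T$, then so does a homogeneous polynomial $D$ of positive degree. Take a smooth function $\varphi\neq0$ with compact support in $\Theta$. The Fourier transform of $D(\partial)\varphi$ is a multiple of $D(s)\hat\varphi(s)$. It is not identically zero, but it vanishes on $S_T$, including at the origin. The positive and negative parts of $D(\partial)\varphi$, once normalized, are the densities of two distinct and $T$-equivalent populations.
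\end{proof}

If the functions in $\phi$ are algebraically independent, two dates suffice for every $k$. As another example, let the budget share be a cubic in $(\log p,\log y)$ on an open set of designs, with ten random coefficients. Then, $S_T$ is Zariski dense exactly when a generic complex ternary cubic is a sum of $T$ cubes, that is, when $T\geq4$ (see Alexander and Hirschowitz, 1995). Exactly four dates are needed.

\subsection{Equally Spaced Risk Aversions}

Linear independence over $\mathbb Q$ cannot be dropped from Proposition \ref{p:sara}, however long the panel.

\begin{proposition}\label{p:fail}
Fix $T\geq1$, take the grid $a_j=(1+j,1)$, $j=0,\dots,4T$, and suppose that Assumption \ref{a:design} holds. There are two distinct $T$-equivalent SARA populations on this grid whose weights are bounded away from zero.
\end{proposition}
\begin{proof}
Use unnormalized weights $w\in(0,\infty)^{4T+1}$. The rate $R(x)$ depends on $w$ only through its inner products with $(t^j)_j$ and $(jt^j)_j$, where $t=e^{-x_1}$. Let $D(s)$ be the determinant of the Hankel matrix $(s_{i+j})_{i,j=0}^{2T}$. On the span of these vectors for $T$ values of $t$, this matrix has rank at most $2T$, so $D$ vanishes.

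Take a smooth $\varphi\geq0$, $\varphi\neq0$, with compact support in the open orthant. As in the previous proof, the normalized positive and negative parts of $D(\partial)\varphi$ give the same joint distribution of $R$ at any $T$ bundles. By \eqref{e:event}, they are $T$-equivalent.

To see that they are distinct, let $\ell_j=1/(j+1)$ and $h(w)=\log(\ell'w/w_0)$. The Hilbert matrix is positive definite, so:
\[
D(\partial)h=(2T)!\,D(\ell)\,(\ell'w)^{-2T-1}>0.
\]
Integration by parts gives $\int h\,D(\partial)\varphi\neq0$. Because $h$ is homogeneous of degree zero, the normalized weights have different distributions. These weights are determined by demand, since demand determines $R$ on $O$, and $R-1$ is minus the derivative of $\log\sum_jw_je^{-jx_1}$.
\end{proof}

\section{Unknown Models and Transitory Shocks}
\label{s:unknown}

This section gives a condition for identification that applies to any population, and that allows tastes to change between dates.

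\begin{assumption}[Transitory Shocks]\label{a:shock}
Each consumer has a stochastic demand system $Q(\cdot|z)$, which is a distribution on the budget set, weakly continuous in $z$. The designs are independent of $Q$ and have full support in $\Z^T$. Given $Q$ and the designs, purchases are independent across dates, with $x_t\sim Q(\cdot|z_t)$.
\end{assumption}

A population is now a random $Q$, and a feature is a variable $\int\psi(x)Q(dx|z)$, which we scale so that $|\psi|\leq1$. A panel with $T$ dates reveals the expectation of any product of at most $T$ features. Equivalence and identification are defined as before, against all populations that satisfy Assumption \ref{a:shock}. Assumption \ref{a:obs} is the special case of \emph{stable tastes}, in which $Q$ is degenerate.

\subsection{A Condition on the Data}

Let $\Phi$ be a collection of features. We say that $\Phi$ is \emph{complete of order $m$} if the polynomials of degree at most $m$ in its elements are dense among the square-integrable functions of $\Phi$. This is an infinite-dimensional analogue of the flatness condition in the truncated moment problem (Curto and Fialkow, 1996).

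Take $f_1,\dots,f_n\in\Phi$. Let $g_0=1$, and let $g_1,\dots,g_n$ be any polynomials of degree at most $m$ in the elements of $\Phi$. Since $|f_i|\leq1$, we have:
\[
\|f_1\cdots f_i-g_i\|_2\leq\|f_1\cdots f_{i-1}-g_{i-1}\|_2+\|f_ig_{i-1}-g_i\|_2.
\]
By summing, we obtain a bound that is valid in every population:
\begin{equation}\label{e:chain}
\big|\E[f_1\cdots f_n]-\E[g_n]\big|\leq\sum_{i=1}^n\|f_ig_{i-1}-g_i\|_2.
\end{equation}
The square of the $i^{th}$ term on the right is:
\[
\E[f_i^2g_{i-1}^2]-2\E[f_ig_{i-1}g_i]+\E[g_i^2].
\]
It is revealed by $2m+2$ dates. With stable tastes, $f_i^2$ is itself a feature, and $2m+1$ dates are enough. Thus, \eqref{e:chain} bounds a moment involving any number of dates by using a panel of fixed length.

\begin{proposition}\label{p:flat}
If $\Phi$ is complete of order $m$, then its joint distribution is identified from $2m+2$ dates, and from $2m+1$ dates when tastes are stable. The same data determine whether $\Phi$ is complete of order $m$.
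\end{proposition}
\begin{proof}
By completeness, we can choose $g_1,\dots,g_n$ successively to make the right side of \eqref{e:chain} arbitrarily small. This side and $\E[g_n]$ take the same values in any equivalent population. Therefore, so does $\E[f_1\cdots f_n]$. Features are bounded, so these moments determine their joint distribution.

For the last statement, consider the condition that $\inf_{g'}\|fg-g'\|_2=0$ for all $f\in\Phi$ and all $g$, where $g$ and $g'$ range over polynomials of degree at most $m$. This condition depends only on the data, and it is implied by completeness. Conversely, it implies that the closure of these polynomials is stable under multiplication by $\Phi$. This closure then contains the polynomials of all degrees, which are dense.
\end{proof}

\begin{corollary}\label{c:transfer}
Let $\mathscr K$ be a measurable set of stochastic demand systems such that distinct distributions on $\mathscr K$ are never $m$-equivalent. Then, every distribution on $\mathscr K$ is identified from $2m+2$ dates, and from $2m+1$ dates when tastes are stable.
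\end{corollary}
\begin{proof}
Let $F$ be a distribution on $\mathscr K$, and let $\Phi$ contain all features. If $\Phi$ is not complete of order $m$, some $h\neq0$ in $L^2(F)$ is orthogonal to all products of at most $m$ features, including the constant 1. Once normalized, $h^+F$ and $h^-F$ are distinct $m$-equivalent distributions on $\mathscr K$. This is a contradiction, so Proposition \ref{p:flat} applies.
\end{proof}

The hypothesis of Corollary \ref{c:transfer} says that the model $\mathscr K$ is identified by an analyst who knows it. The conclusion concerns an analyst who does not. Let us now return to the models in Sections \ref{s:generic} and \ref{s:sara}.

\begin{corollary}\label{c:four}
Under Assumption \ref{a:shock}, four dates identify:
\begin{enumerate}[(i)]
\item The distribution of the consumer's mean demand function, if this function is generated by a model in $\mathscr M_0$. The distribution of her purchases around their mean is arbitrary.
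\item The distribution of $Q$ in the SARA model under Assumptions \ref{a:grid}(a) and \ref{a:design}, if the weights at date $t$ are proportional to $w_j\xi_{jt}$. Here, the sequences $(\xi_{jt})_j$ are independent of $w$, are i.i.d.\ across dates, and take values in a compact subset of $(0,\infty)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), let $\Phi$ consist of the (scaled) components of mean demand. It is complete of order 1 by Proposition \ref{p:generic}(i).

For (ii), the weights at a single date satisfy Assumption \ref{a:grid}(a), with $v_{jt}=v_j\xi_{jt}/\xi_{0t}$. By Proposition \ref{p:sara}(ii), each monomial in the $v_{jt}$ is an $L^2$ limit of linear combinations of variables $\psi(X_t(z))$, where $X_t$ is demand at that date. Take expectations given $w$. These variables become features of $Q$, and the monomial becomes a positive multiple of the same monomial in the $v_j$. Hence, the features of $Q$ are complete of order 1.
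\end{proof}

\begin{remark}
Proposition \ref{p:flat} also yields a probabilistic counterpart of Proposition \ref{p:generic}. Start from a polynomial model, fix an expenditure $y^0$, and subtract $(p_1-p_1^0)\sum_nr_nh_n(\theta)(y-y^0)^n$ from $b_\theta$. Take $0<r_n\leq1/n!$ small enough that the result is always a model, and draw the $h_n$ independently from a distribution whose support is the unit ball of $C(\Theta)$. The Taylor coefficients of $e_y$ at $y^0$ are uniform limits of linear combinations of features. For large $n$, they equal $r_nh_n$, and these $h_n$ are almost surely dense in the ball. For almost every draw of this analytic model, every distribution of types is identified from three dates.
\end{remark}

\begin{remark}
The proof of Proposition \ref{p:flat} with $2m+2$ dates only uses the fact that moments of features are observed. It also applies when budgets are correlated with tastes, provided that the pairs $(z_t,x_t)$ are i.i.d.\ given the consumer's type. The features are then the conditional expectations of $\psi(z_t,x_t)$ given this type.
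\end{remark}

\subsection{The Number of Dates}

\begin{proposition}\label{p:sharp}
For every $m\geq1$, neither number of dates in Corollary \ref{c:transfer} can be reduced, even if all consumers maximize utility.
\end{proposition}
\begin{proof}
\emph{Stable tastes.} Take a regular consumer $b$, with $\mathscr B$ a space of $C^\infty$ functions. Let $\chi_1,\dots,\chi_{2m+1}$ be non-zero smooth functions of $p_1$, with disjoint compact supports in the interior of its range that exclude $p_1^0$. For small $\eta>0$, the consumers $b+\eta\sum_i\theta_i\chi_i$, $\theta\in\{0,1\}^{2m+1}$, are regular. Demand at any design depends on at most one $\theta_i$, and each $\theta_i$ is revealed at some design.

Let $\mathscr K$ consist of the types with $\sum_i\theta_i$ even. On $\mathscr K$, the function $\prod_{i\in S}(-1)^{\theta_i}$ is unchanged when $S$ is replaced with its complement, and one of these two sets has at most $m$ elements. Thus, $m$ dates determine any distribution on $\mathscr K$. However, the uniform distributions on the even types and on the odd types are $2m$-equivalent.

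\emph{Transitory shocks.} Fix two regular consumers with different demand functions. At each date, let type $q$ behave like the first with probability $q$, and like the second otherwise. A panel with $T$ dates reveals exactly the first $T$ moments of $q$. Let $q_i=(i+1)/(2m+4)$, for $i=0,\dots,2m+2$, and let $\mathscr K$ consist of the $m+1$ types with $i$ odd. A distribution on $\mathscr K$ is determined by $m$ moments. However, the distributions with weights proportional to $\binom{2m+2}{i}$ on the odd indices and on the even indices share their first $2m+1$ moments, because a difference of order $2m+2$ annihilates polynomials of lower degree.
\end{proof}

\section{Concluding Remarks}
\label{s:conclusion}

Identification with infinite-dimensional heterogeneity does not, by itself, require a long panel or homogeneous segments. In a generic model, and in the SARA model on a generic grid, two dates identify the distribution of preferences. Four dates are enough when purchases are subject to transitory shocks.

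With stable tastes, these results also justify a simple estimator. Suppose that $\Z$ is compact, that consumers are sampled independently, and that their demand functions lie in a known compact set, such as the set of all demand functions with a given Lipschitz constant. Choose the distribution on this set whose implied data, under the empirical distribution of designs, are closest to the sample in a metric for weak convergence. The implied data depend continuously on both distributions, and the set of candidates is compact. Hence, every limit point of the estimator is $T$-equivalent to $F$, and the estimator is consistent whenever $F$ is identified.

The results have three limitations. First, genericity in Proposition \ref{p:generic} is topological, and familiar algebraic specifications can be exceptions. Second, we do not obtain a rate of convergence. A grid that satisfies Assumption \ref{a:grid} can be arbitrarily close to the grid in Proposition \ref{p:fail}, so precise inference on all of $F$ will require further restrictions; the bounds in \eqref{e:chain} do not. Third, the SARA results use a common grid. We do not know whether a Dirichlet process with a continuous mean, under which no two consumers share an atom, is identified against all alternatives from a finite number of dates.

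\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Alexander, J. and A. Hirschowitz} (1995): ``Polynomial Interpolation in Several Variables,'' \emph{Journal of Algebraic Geometry}, 4, 201--222.

\textsc{Andrews, D.} (2017): ``Examples of $L^2$-Complete and Boundedly-Complete Distributions,'' \emph{Journal of Econometrics}, 199, 213--220.

\textsc{Arellano, M. and S. Bonhomme} (2012): ``Identifying Distributional Characteristics in Random Coefficients Panel Data Models,'' \emph{Review of Economic Studies}, 79, 987--1020.

\textsc{Beckert, W. and R. Blundell} (2008): ``Heterogeneity and the Non-Parametric Analysis of Consumer Choice: Conditions for Invertibility,'' \emph{Review of Economic Studies}, 75, 1069--1080.

\textsc{Chamberlain, G.} (1992): ``Efficiency Bounds for Semiparametric Regression,'' \emph{Econometrica}, 60, 567--596.

\textsc{Chen, X., V. Chernozhukov, S. Lee, and W. Newey} (2014): ``Local Identification of Nonparametric and Semiparametric Models,'' \emph{Econometrica}, 82, 785--809.

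\textsc{Chernozhukov, V., B. Deaner, Y. Gao, J. Hausman, and W. Newey} (2026): ``Linear Estimation of Structural and Causal Effects for Nonseparable Panel Data,'' arXiv:2607.28291.

\textsc{Cuesta-Albertos, J., R. Fraiman, and T. Ransford} (2007): ``A Sharp Form of the Cram\'er--Wold Theorem,'' \emph{Journal of Theoretical Probability}, 20, 201--209.

\textsc{Curto, R. and L. Fialkow} (1996): ``Solution of the Truncated Complex Moment Problem for Flat Data,'' \emph{Memoirs of the American Mathematical Society}, 119.

\textsc{Dobronyi, C. and C. Gouri\'eroux} (2020): ``Consumer Theory with Non-Parametric Taste Uncertainty and Individual Heterogeneity,'' arXiv:2010.13937.

\textsc{Fox, J. and A. Gandhi} (2016): ``Nonparametric Identification and Estimation of Random Coefficients in Multinomial Choice Models,'' \emph{RAND Journal of Economics}, 47, 118--139.

\textsc{Fox, J., K. Kim, S. Ryan, and P. Bajari} (2012): ``The Random Coefficients Logit Model Is Identified,'' \emph{Journal of Econometrics}, 166, 204--212.

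\textsc{Gauthier, C., S. Maes, and R. Malhotra} (2023): ``Consumer Welfare Under Individual Heterogeneity,'' arXiv:2303.01231.

\textsc{Hausman, J. and W. Newey} (2016): ``Individual Heterogeneity and Average Welfare,'' \emph{Econometrica}, 84, 1225--1248.

\textsc{Hedenmalm, H., P. Lindqvist, and K. Seip} (1997): ``A Hilbert Space of Dirichlet Series and Systems of Dilated Functions in $L^2(0,1)$,'' \emph{Duke Mathematical Journal}, 86, 1--37.

\textsc{Hoderlein, S. and J. Stoye} (2015): ``Testing Stochastic Rationality and Predicting Stochastic Demand: The Case of Two Goods,'' \emph{Economic Theory Bulletin}, 3, 313--328.

\textsc{Hoderlein, S. and H. White} (2012): ``Nonparametric Identification in Nonseparable Panel Data Models with Generalized Fixed Effects,'' \emph{Journal of Econometrics}, 168, 300--314.

\textsc{Hu, Y. and S. Schennach} (2008): ``Instrumental Variable Treatment of Nonclassical Measurement Error Models,'' \emph{Econometrica}, 76, 195--216.

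\textsc{Hurwicz, L. and H. Uzawa} (1971): ``On the Integrability of Demand Functions,'' in \emph{Preferences, Utility, and Demand}, New York, 114--148.

\textsc{Kono, H.} (2025): ``Untestability of Average Slutsky Symmetry,'' arXiv:2501.18923.

\textsc{Masten, M.} (2018): ``Random Coefficients on Endogenous Variables in Simultaneous Equations Models,'' \emph{Review of Economic Studies}, 85, 1193--1250.

\textsc{Matzkin, R.} (2003): ``Nonparametric Estimation of Nonadditive Random Functions,'' \emph{Econometrica}, 71, 1339--1375.

\textsc{Teh, Y., M. Jordan, M. Beal, and D. Blei} (2006): ``Hierarchical Dirichlet Processes,'' \emph{Journal of the American Statistical Association}, 101, 1566--1581.

\textsc{Vandermeulen, R. and C. Scott} (2019): ``An Operator Theoretic Approach to Nonparametric Mixture Models,'' \emph{Annals of Statistics}, 47, 2704--2733.

\endgroup
\end{document}
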